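\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\bar\otimes}}
\newcommand{\cbe}{\hookrightarrow_{cb}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
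\newcommand{\tail}{\operatorname{tail}}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demof}[1]{\noindent {\bf Proof of #1. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[The target of an operator space $L_p$ embedding]
{The target algebra of an operator space $L_p$ embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1 \le p < q < 2$. Junge and Parcet embedded $L_q(\M)$ completely isomorphically into a space $L_p(\A)$, where $\A$ is QWEP or hyperfinite whenever $\M$ is. We prove both converses, for von Neumann algebras of any type. We also show that $\ell_q$ embeds completely isomorphically into $L_p(\A)$ if and only if the flow of weights of $\A$ has an invariant normal state. For hyperfinite $\A$, this determines all separable spaces $L_q(\M)$ which embed into $L_p(\A)$.
\end{abstract}

\maketitle

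\section*{Introduction}

In the classical embedding theory of $L_p$ spaces one never has to ask where an embedding lands. By the theorem of Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK}, the single space $L_p[0,1]$ contains every separable $L_q(\mu)$ for $1 \le p < q \le 2$. The operator space counterpart is due to Junge and Parcet. It is stated in \cite{JP1}, where the case of Schatten classes and $p=1$ is proved, and it is completed in \cite{JP2,JP3}. For each von Neumann algebra $\M$ they construct an algebra $\A$ and a completely isomorphic embedding $L_q(\M) \cbe L_p(\A)$. They show that $\A$ may be taken QWEP if $\M$ is QWEP, that it may be taken hyperfinite if $\M$ is hyperfinite, and that it cannot be semifinite unless $\M$ is finite-dimensional.

\vskip5pt

These three statements leave open whether one hyperfinite factor could play the role of $[0,1]$, and whether every type III algebra could serve for $\ell_q$. In this paper we replace each of them by an equivalence.

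\begin{maintheo}
Let $1 \le p < q < 2$ and let $\M$ be any von Neumann algebra.
\begin{itemize}
\item[\textbf{i)}] $L_q(\M) \cbe L_p(\A)$ for some $\mathrm{QWEP}$ algebra $\A$ if and only if $\M$ is $\mathrm{QWEP}$.

\item[\textbf{ii)}] $L_q(\M) \cbe L_p(\A)$ for some hyperfinite algebra $\A$ if and only if $\M$ is hyperfinite.

\item[\textbf{iii)}] If $\M$ is infinite-dimensional and $L_q(\M) \cbe L_p(\A)$, then the flow of weights of $\A$ has an invariant normal state. This condition on $\A$ is also sufficient when $\M$ is hyperfinite with separable predual.
\end{itemize}
\end{maintheo}

Thus the $L_q$ space of a free group factor embeds into no hyperfinite $L_p$ space. Since there are algebras without the QWEP \cite{MIP}, some $L_q$ spaces embed into no QWEP $L_p$ space. The value $q=2$ must be excluded from i) and ii), because $L_2(\M)$ is an operator Hilbert space whatever $\M$ is.

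\vskip5pt

Let us first discuss iii). Semifinite targets were ruled out by Pisier for $\mathrm{OH}$ and $p=1$ \cite{P3}, by Xu for $C_q$ and $S_q$ \cite{X}, and by Junge and Parcet for $\ell_q$ \cite{JP3}. Invariant states on the flow of weights entered operator space theory with Haagerup and Musat \cite{HM}. They used them to recognize the hyperfinite factors whose predual is cb-isomorphic to that of the hyperfinite $\mathrm{III}_1$ factor $R_\infty$. Such a state exists for all factors of type $\mathrm{III}_\lambda$ with $0 < \lambda \le 1$, but only for some of type $\mathrm{III}_0$. We show that a copy of $\ell_q$ already produces one.

\begin{theoA}
For $1 \le p < q \le 2$, the following are equivalent.
\begin{itemize}
\item[\textbf{a)}] $\ell_q \cbe L_p(\A)$.
\item[\textbf{b)}] The flow of weights of $\A$ has an invariant normal state.
\item[\textbf{c)}] A corner of $\A$ contains $R_\infty$ as the range of a normal faithful conditional expectation.
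\item[\textbf{d)}] $L_q(\M) \cbe L_p(\A)$ for every hyperfinite $\M$ with separable predual.
\end{itemize}
\end{theoA}

Most of the paper is devoted to the new implications in i) and ii). The closest earlier results we know concern equal exponents. Effros, Junge and Ruan \cite{EJR} characterized the QWEP by almost completely isometric local embeddings of the predual into $S_1$. Hyperfiniteness passes through cb-complemented embeddings of preduals, by a theorem of Pisier and of Christensen and Sinclair, see \cite[Section 2]{HM}. Huang and Sukochev \cite{HuS} recently showed that a type III $L_p$ space does not embed isomorphically into a semifinite one for $p<2$. Here the exponents differ, the distortion is arbitrary and there is no projection.

\vskip5pt

Our first step is to move the embedding into a finite algebra. Fix a normal faithful state $\varphi$ on $\M$, with density $d$ and modular group $\sigma_t$, and write $\|x\|_2 = \varphi(x^*x)^{1/2}$. A \emph{coefficient algebra} is a QWEP algebra $\N$ with separable predual and a normal faithful tracial state. We use the product state on $\M \bten \N$. An element $z$ has \emph{bandwidth} $k$ if $t \mapsto (\sigma_t \ten id)(z)$ extends to an entire function with $\|\sigma_\zeta(z)\| \le e^{k |\mathrm{Im}\, \zeta|}$. In particular, such a $z$ is a contraction. We write $\mu_t$ for generalized singular numbers.

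\begin{theoB}
Let $1 \le p < q < 2$, let $\M \neq 0$ have separable predual and assume that $L_q(\M) \cbe L_p(\A)$. There are a corner $\A_0$ of finite trace in the continuous core of $\A$, a linear map $T: \M \to L_2(\A_0)$ and constants $c,C>0$ such that
\begin{itemize}
\item[\textbf{a)}] $\|Tx\|_2 \le C \|x\|_2$ for all $x \in \M$.
\item[\textbf{b)}] $\mu_t(Tz) \le C t^{-1/q} \|z d^{1/q}\|_q$ for every matrix $z$ over $\M$.
\item[\textbf{c)}] $\mu_c(Tz) \ge c$ for every coefficient algebra $\N$ and every $z \in \M \bten \N$ of bandwidth $2$ with $\|z\|_2 \ge 1/2$.
\end{itemize}
\end{theoB}

We would like to turn $T$ into a representation, that is, to make the form $T(x)^*T(y)$ depend only on $x^*y$. For an amenable domain one averages over left translates, as in \cite{AT,DOT}. Since amenability is what we want to prove, we use a zero-sum game instead. The first player chooses an average $B$ of left translates of the form. The second chooses a unitary $v \in \M \ten \N$ and tries to make $B(v,v)$ degenerate. By c), he cannot succeed. At an equilibrium, strict convexity then forces $B(uv,uv)$ to be close to $B(v,v)$ for other unitaries $u$.

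\vskip5pt

If $\M$ is of type III, then c) only covers unitaries which interact mildly with the modular group. We therefore charge the second player a penalty. The unitaries $u$ will be built from the core of $\M$, cut off slowly to an interval of modular time of length $l$. As in the Mermin--Wagner argument \cite{MW}, their total cost is $O(1/l)$, although their size is of order $l$. Errors which are small compared with the size suffice for the QWEP. Errors which tend to zero give hyperfiniteness.

\begin{theoC}
Let $1 \le p < q < 2$ and assume that $L_q(\M) \cbe L_p(\A)$. If $\A$ is $\mathrm{QWEP}$, so is $\M$. If $\A$ is hyperfinite, so is $\M$.
\end{theoC}

Section \ref{S1} contains the proof of Theorem A and is independent of the rest. Theorem B is proved in Section \ref{S2}. In Section \ref{S3} we analyze the game, and in Section \ref{S4} we deduce Theorem C and the main result.

\subsection*{Background and notation}

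We refer to \cite{T} for modular theory, to \cite{FK} for singular numbers and to \cite{VDN} for free products. The continuous core $\widetilde{\A}$ carries a trace $\tau$ and a dual action with $\tau \circ \theta_t = e^{-t} \tau$. The flow of weights is the restriction of $\theta$ to the center $\mathcal{Z}$ of $\widetilde{\A}$. Haagerup's space $L_p(\A)$ consists of the measurable $y$ with $\theta_t(y) = e^{-t/p} y$, and then $\mu_t(y) = t^{-1/p} \|y\|_p$. For $x$ in a tracial $L_2$ space we put
$$\tail_R(x) = \Big( \int_R^\infty \mu_t(x)^2 \, dt \Big)^{\frac12}.$$
This is a $1$-Lipschitz function of $x$. In a diffuse algebra, such as a core, it equals $\|(1-P)x\|_2$ for some projection $P$ of trace at most $R$.

\vskip5pt

Linear maps act entrywise on matrices, which carry the unnormalized trace unless they are used as coefficient algebras. Algebraic tensor products are denoted by $\odot$. We fix $1/r = 1/p - 1/q$. By Pisier's theory \cite{P2}, a completely contractive cb-embedding $w: L_q(\M) \to L_p(\A)$ satisfies, for all matrices $z$,
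\begin{equation} \label{cb}
c \, \|z\|_{p,q} \le \|wz\|_p \le \|z\|_{p,q}, \qquad \|z\|_{p,q} = \inf_{z = a z' b} \|a\|_{2r} \|z'\|_q \|b\|_{2r},
\end{equation}
where $a,b$ are scalar matrices. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $w$ and on choices made once and for all.

\vskip5pt

Hyperfiniteness is equivalent to injectivity \cite{C}. This property and the QWEP pass to corners, amplifications, direct sums, ranges of conditional expectations and closures of directed unions. Each holds for an algebra if and only if it holds for its core. Coefficient algebras are the tracial algebras with separable predual which admit matrix approximations in $*$-moments. They are stable under tensor and free products, and tracial ultraproducts of QWEP algebras are QWEP. See \cite{O} for these facts.

\numberwithin{equation}{section}

\section{The flow of weights} \label{S1}

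Following Haagerup and St\o rmer \cite{HS}, we attach to a matrix $y$ over $L_p(\A)$ the normal positive functional
$$\widehat{y}(z) = (\Tr \ten \tau) \big( z \, 1_{(1,\infty)}(|y|) \big), \qquad z \in \mathcal{Z}.$$
It has mass $\|y\|_p^p$. If $y$ is a submatrix of $Y$, then $\widehat{y} \le \widehat{Y}$, since $\mu_t(zy) \le \mu_t(zY)$ for every central projection $z$. The scaling of the trace gives
\begin{equation} \label{scaling}
\widehat{t^{1/p} y} = t \, \widehat{y} \circ \theta_{\log t} \quad \mbox{for} \quad t>0.
\end{equation}

\begin{lemma} \label{compact}
If $\ell_q \cbe L_p(\A)$, there are $\omega_n \in \mathcal{Z}_*^+$ with $\omega_n(1) \ge c$ such that both $\{\omega_n\}_{n \ge 1}$ and $\{\omega_n \circ \theta_{\log n}\}_{n \ge 1}$ are relatively weakly compact.
\end{lemma}

\dem Let $\beta = 1/q + 1/2r$, so that $p\beta = \frac12 (1+p/q) < 1$. Choose distinct unit basis vectors $\delta_{n,k}$ of $\ell_q$ and set
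$$z_n = n^{-\beta} \sum_{k=1}^n e_{k1} \ten \delta_{n,k}, \qquad \omega_n = \widehat{w z_n}.$$
Suppose that $z_n = a z' b$ and let $z'_k$ be the coefficient of $\delta_{n,k}$ in $z'$. Then $n^{-\beta} \le \|a^* e_k\| \, \|z_k'\|_q \|b\|$. Since $\sum_k \|a^* e_k\|^{2r} \le \|a\|_{2r}^{2r}$, H\"older's inequality gives $\|z_n\|_{p,q} \ge 1$. Hence $\omega_n(1) \ge c$.

Take distinct $n_1, \ldots, n_J$ and stack the columns $z_{n_j}$. The result is the product of $\bigoplus_j n_j^{-1/2r} 1_{n_j}$ and a column of $q$-norm $J^{1/q}$. Its $(p,q)$-norm is thus at most $J^\beta$. Therefore the $\omega_{n_j}$ have a common majorant of mass at most $J^{p\beta}$.

Next let $N = n_1 \cdots n_J$ and $k_j = N/n_j$. The $N \times k_j$ matrix $k_j^{-1/p} 1_{k_j} \ten z_{n_j}$ equals $N^{-1/2r} z_j'' k_j^{-1/2r}$ with $\|z_j''\|_q = 1$. Placing these matrices side by side, we again get $(p,q)$-norm at most $J^\beta$. By \eqref{scaling}, the functional attached to the image of the $j$-th block is $\omega_{n_j} \circ \theta_{\log n_j - \log N}$. So the $\omega_{n_j} \circ \theta_{\log n_j}$ also have a common majorant of mass at most $J^{p\beta}$.

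If a bounded sequence in an $L_1$ space is not relatively weakly compact, infinitely many of its terms give mass at least $\varepsilon>0$ to pairwise disjoint sets. For our two sequences this would give $\varepsilon J \le J^{p\beta}$ for all $J$. \fin

We shall use the main theorem of \cite{HS}, where a normal state is identified with its density in $L_1(\A)$. It says that $\inf_u \|u \psi_1 u^* - \psi_2\| = \|\widehat{\psi}_1 - \widehat{\psi}_2\|$, the infimum being over the unitaries of $\A$. It also says that, for $\A$ of type III, every normal state $\omega$ on $\mathcal{Z}$ with $\omega \circ \theta_t \ge e^{-t} \omega$ for $t \ge 0$ has the form $\widehat{\psi}$. For hyperfinite factors, the next lemma was deduced from this theorem in \cite{HM}.

\begin{lemma} \label{split}
In Theorem {\rm A}, condition {\rm b)} implies {\rm c)}.
\end{lemma}

\dem On a semifinite summand the flow is a translation and has no invariant normal state. So we may assume that $\A$ is of type III, and choose a normal state $\psi$ with $\widehat{\psi}$ invariant. Let $\psi_0$ be a faithful state on $\Mat_3$, with eigenvalues $t_1,t_2,t_3$, whose infinite tensor power generates $R_\infty$. Identify $\Mat_3 \ten \A$ with $\A$ by means of three isometries. By \eqref{scaling}, the functional attached to $\psi_0 \ten \psi$ is $\sum_i t_i \widehat{\psi} \circ \theta_{\log t_i} = \widehat{\psi}$. Hence there are isomorphisms $\gamma_k: \Mat_3 \ten \A \to \A$ with $\|\psi \circ \gamma_k - \psi_0 \ten \psi\| < 2^{-k}$.

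Define $\Gamma_k: \Mat_3^{\ten k} \ten \A \to \A$ by $\Gamma_0 = id$ and $\Gamma_k = \Gamma_{k-1} \circ (id \ten \gamma_k)$. The states $(\psi_0^{\ten k} \ten \psi) \circ \Gamma_k^{-1}$ converge in norm to a state $\psi_\infty$. For each $k$, the state $\psi_\infty \circ \Gamma_k$ is the product of $\psi_0^{\ten k}$ and a state on $\A$. So the support $e$ of $\psi_\infty$ commutes with the increasing algebras $F_k = \Gamma_k(\Mat_3^{\ten k} \ten 1)$, and the modular group of $\psi_\infty$ on $e \A e$ preserves each $eF_k$. These algebras generate $R_\infty$, and Takesaki's theorem provides the conditional expectation. \fin

\demof{Theorem A} Assume a). Passing to a corner, we may suppose that $\A$ is $\sigma$-finite. Let $\omega$ be a normal faithful state on $\mathcal{Z}$. By Lemma \ref{compact} and uniform integrability, there is $K$ such that the positive parts of $\omega_n - K\omega$ and $\omega_n - K \omega \circ \theta_{-\log n}$ have mass at most $\omega_n(1)/4$. Hence, in $L_2(\mathcal{Z})$,
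$$\big\langle \omega^{\frac12}, (\omega \circ \theta_{-t})^{\frac12} \big\rangle \ge \|\omega \wedge \omega \circ \theta_{-t}\| \ge c/2K \quad \mbox{for} \quad t = \log n.$$
The left side is a coefficient of a continuous unitary group, so it is uniformly continuous. Since $\log (n+1) - \log n \to 0$, it stays away from $0$ as $t \to \infty$. The mean ergodic theorem gives a nonzero positive invariant vector, which proves b).

Lemma \ref{split} gives b) $\Rightarrow$ c), and d) $\Rightarrow$ a) is trivial. Let $\M$ be as in d). By \cite{JP2}, we have $L_q(\M) \cbe L_p(\A')$ with $\A'$ hyperfinite. As the range is separable, we may take $\A'$ with separable predual. Then $\A'$ embeds with expectation into $\A' \bten R_\infty \simeq Z(\A') \bten R_\infty$, and hence into $R_\infty$, see \cite[Lemma 3.8]{HM} and \cite[Section 1]{HuS}. Inclusions with expectation induce complete isometries of $L_p$ spaces, so c) $\Rightarrow$ d). \fin

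\section{A weak type inequality} \label{S2}

In this section and the next we keep the assumptions of Theorem B. Since $L_q(\M)$ is separable, we may assume that $\A$ has a normal faithful state, with density $d_\A$. The first lemma is a simple case of Junge's Fubini theorem \cite{J1}.

\begin{lemma} \label{fubini}
If $\N$ is a coefficient algebra and $z$ is an $m \times m'$ matrix over $L_q(\M \bten \N)$, then
$$c \, \| d^{1/2r} z d^{1/2r} \|_p \le \|wz\|_p \le (mm')^{1/2r} \|z\|_q.$$
\end{lemma}

\dem For $\N = \Mat_n$ with its normalized trace, this follows from \eqref{cb} and H\"older's inequality. In general we may assume that $z = \sum_i z_i \ten n_i$ is a finite sum. Choose uniformly bounded matrices $n_i^{(k)}$ which converge to the $n_i$ in $*$-moments. Any fixed elements $y_i$ of a Haagerup $L_p$ or $L_q$ space are limits in measure of bounded elements in finite corners of the core. Hence the distribution function of $|\sum_i y_i \ten n_i^{(k)}|$ converges to that of $|\sum_i y_i \ten n_i|$. Thus all three norms converge. \fin

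\begin{lemma} \label{convex}
Let $\mathcal{C}$ be a convex set of positive elements in a tracial $L_2$ space. If $\int_R^\infty \mu_t(a) \, dt \to 0$ uniformly on $\mathcal{C}$ as $R \to \infty$, then the trace is finite and weakly continuous on the closure of $\mathcal{C}$.
\end{lemma}

\dem Let $\varepsilon(R)$ be the supremum of these integrals. It is not increased by taking the closure, on which we have $\|a-b\|_1 \le \sqrt{2R} \, \|a-b\|_2 + 4 \varepsilon(R)$. A norm continuous affine function on a closed convex set is weakly continuous. \fin

\begin{lemma} \label{tight}
For some $K$, the projection $e = 1_{[1/K,K]}(d_\A)$ satisfies
$$\mu_1 \big( e \, w(z d^{1/q}) \, e \big) \ge c$$
for all $\N$ and $z$ as in Theorem {\rm B c)}.
\end{lemma}

\dem Put $y = w(zd^{1/q})$. Pairing $d^{1/2r} z d^{1/q+1/2r}$ with $d^{1/p'+1/2r} z^* d^{-1/2r}$ gives $\|z\|_2^2$, and the latter element has $p'$-norm at most $C$. So $c_1 \le \|y\|_p \le 1$ for a constant $c_1>0$, by Lemma \ref{fubini}. Let $\delta = c_1/40$ and $f_y = 1_{(\delta,\infty)}(|y|)$, which has trace at most $C$. Let $a_y$ be its conditional expectation onto $\widetilde{\A}$. The $a_y$ form a convex set, since we may take weighted direct sums of coefficient algebras. We claim that Lemma \ref{convex} applies to this set.

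Take $J$ independent copies $z_j$ of $z$ over $\N^{\ten J}$, with corresponding $y_j$ and $f_j$. The column $(z_j d^{1/q})_j$ has $q$-norm at most $C \sqrt{J}$. So the column $Y = (y_j)_j$ satisfies
$$\|Y\|_p^p \le C J^\gamma \quad \mbox{with} \quad \gamma = \frac p2 + \frac{p}{2r} = \frac12 \Big( 1 + \frac{p}{q'} \Big) < 1.$$
Set $g = 1_{[0,1/J]}(a_y)$, $m = \tau(a_y g)$ and $S = \sum_j g f_j g$. Then $\tau(S) = Jm$, the support of $S$ has trace at most $CJ$, and independence gives
$$\tau(S^2) \le Jm + J^2 \tau(a_y^2 g) \le 2Jm \le CJ.$$
Since $\delta^2 \sum_j f_j \le Y^*Y$, we also have $\tau(S > \varepsilon) \le C \varepsilon^{-p/2} J^\gamma$. Splitting $S$ at height $\varepsilon$, we find
$$m \le C \varepsilon + C \varepsilon^{-p/4} J^{(\gamma-1)/2}.$$
So $m \to 0$ uniformly in $y$ as $J \to \infty$. As $\tau(1-g) \le CJ$, the claim follows.

The closure of $\{a_y\}$ in $L_2(\widetilde{\A})$ is weakly compact. On it, the functions $a \mapsto \tau(a(1-e))$ are weakly continuous and decrease to $0$ as $K \to \infty$. By Dini's theorem, $\|f_y(1-e)\|_2 \le \delta$ for all $y$ once $K$ is large. Then
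$$\mu_2(y(1-e)) \le \delta + \mu_1(y) \mu_1(f_y(1-e)) \le 2\delta.$$
The identity $z d^{1/q} = d^{1/q} \sigma_{i/q}(z)$ allows us to repeat the argument with rows, so that $\mu_2((1-e)y) \le 2\delta$ too. Finally, $\mu_1(eye) \ge \mu_5(y) - 4\delta \ge 4\delta$. \fin

The rest of the proof is modelled on Pisier's factorization through $L_{q,\infty}$ \cite{P1}. See \cite{JP4} for related operator space results.

\vskip5pt

\demof{Theorem B} Let $\A_e = e \widetilde{\A} e$. We have $\|eye\|_1 \le C \|y\|_p$ on $L_p(\A \bten \N)$. For $p>1$ this is clear from the singular numbers. For $p=1$ it follows from $\int_\R \theta_t(e) \, dt = 2 \log K$ and the Cauchy--Schwarz inequality. Let $S: \A_e \to L_{q'}(\M)$ be the adjoint of $e w(\cdot) e$ for the sesquilinear pairings. Lemma \ref{fubini} gives $\|Sa\|_{q'} \le C \|a\|$ for $a \in \A_e \odot \N$. For a contraction $a$ with finite-dimensional coefficient algebra, put
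$$F(a) = \|Sa\|_{q'}^{q'} + \big\| (Sa) d^{\frac1q - \frac12} \big\|_2^2, \qquad b(a) = \E_{\A_e}(a^*a + aa^*).$$

Suppose that $\sum_j b(a_j) \le 1$, where $a_j \in \A_e \odot \N_j$. Let $\N$ be the free product of the algebras $\N_j \oplus \N_j$. The elements $a_j' = (a_j,-a_j)$ are centered and free over $\A_e$. The operator-valued Voiculescu inequality \cite[Proposition 7.1]{J2} states that
$$\Big\| \sum_j \pm a_j' \Big\| \le \max_j \|a_j\| + \Big\| \sum_j \E_{\A_e}(a_j^*a_j) \Big\|^{\frac12} + \Big\| \sum_j \E_{\A_e}(a_ja_j^*) \Big\|^{\frac12},$$
and the right side is at most $3$. Averaging over the signs and using the cotypes of $L_{q'}$ and $L_2$, we get $\sum_j F(a_j) \le C$. A weighted direct sum with $0$ multiplies $F(a)$ and $b(a)$ by any given factor in $(0,1)$, and we may repeat terms. Hence $\sum_j t_j F(a_j) \le C \|\sum_j t_j b(a_j)\|$ for all contractions $a_j$ and all $t_j \ge 0$. By the Hahn--Banach theorem, there is a state $\omega$ on $\A_e$ such that $F(a) \le C \omega(b(a))$ for all $a$.

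The singular part of $\omega$ vanishes on projections of almost full trace, and its normal part has an integrable density. So there is a projection $e_0 \le e$ with $\tau(e-e_0) \le 1/4$ such that $\omega \le C \tau$ on $\A_0 = e_0 \widetilde{\A} e_0$. Thus
\begin{equation} \label{dual}
F(a) \le C \|a\|_2^2 \quad \mbox{for all contractions} \quad a \in \Mat_n(\A_0).
\end{equation}
This inequality does not depend on how the trace of $\Mat_n$ is normalized.

Define $Tx = e_0 w(xd^{1/q}) e_0$. The second term of $F$ gives a) by duality. For b), let $a$ be the partial isometry in the polar decomposition of $(Tz) 1_{(1,\infty)}(|Tz|)$, and let $m = \|a\|_2^2$. By \eqref{dual},
$$m \le \langle a, Tz \rangle \le (Cm)^{1/q'} \|z d^{1/q}\|_q.$$
So $m \le C \|zd^{1/q}\|_q^q$, and b) follows by homogeneity. Finally, compressing from $e$ to $e_0$ is a perturbation of rank at most $1/2$. Lemma \ref{tight} therefore gives $\mu_{1/2}(Tz) \ge c$, which is c). \fin

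\section{A game on sesquilinear forms} \label{S3}

We normalize the trace of $\A_0$. Let $D = L_\infty[0,1]$ act on $H = L_2[0,1]$, and let $\xi$ be the coordinate function. From now on, every coefficient algebra comes with a trace-preserving inclusion of $D$. On $\M \bten \N$ and on $\M \bten \B(H)$ we consider the flow
$$\alpha_t = \sigma_t \ten \mathrm{Ad} \, e^{it\xi}.$$
We put $\A_\infty = \B(\ell_2) \bten \A_0$ and $\Q = \B(H) \bten \A_\infty$. Tracial states are denoted by $\tau$, and their amplifications by $\Tr$.

Let $\E_D$ be the conditional expectation of $\N$ onto $D$, tensored with the identity when needed. Fix an orthonormal basis $(e_k)$ of $L_2(\N)$ as a left $D$-module, and let $[z]$ be the row with entries $\E_D(z e_k^*)$. Then $[z][z']^* = \E_D(zz'^*)$. The map $z \mapsto [z]$ preserves $L_2$ norms, and $[z]$ has bandwidth $k$ if $z$ does.

\subsection{Averages of left translates}

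By a \emph{form} we mean a positive definite sesquilinear map $B: \M \times \M \to (\A_0 \bten D)^*$. For $z = \sum_i m_i \ten n_i$ and $z' = \sum_j m_j' \ten n_j'$ in $\M \odot \N$, we set
$$B(z,z') = \sum_{i,j} n_i^* \big( B(m_i,m_j') \circ \E_D \big) n_j' \in (\A_0 \bten \N)^*.$$
This is weak$^*$ continuous in $B$. It is normal, or singular, when the values of $B$ are. We identify normal functionals with their densities. Let $\K_0$ be the convex set of forms
$$B(x,y) = \sum_k T(u_k x)^* T(u_k y), \qquad u_k \in \M \bten D, \quad \sum_k u_k^* u_k \le 1.$$
Let $\K$ consist of all forms dominated by a pointwise weak$^*$ limit of elements of $\K_0$. This is a compact convex set, which contains the normal part of each of its elements.

Let $B \in \K$ be normal. The GNS construction gives $B(x,y) = V(x)^*V(y)$, where $V(x)$ is a column over $L_2(\A_0 \bten D)$. By Theorem B a), the map $V$ is given by a measurable field of operators $V_\xi$ on $L_2(\M)$ of norm at most $C$. We extend it in two ways. First, $V(\sum_i m_i \ten n_i) = \sum_i V(m_i) n_i$. Second, if $x$ is a Hilbert--Schmidt operator on $H$ with an $L_2(\M)$-valued kernel, then $V(x)$ is the operator with kernel $V_\xi(x(\xi,\xi'))$. Both extensions have norm at most $C$ on $L_2$.

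\begin{lemma} \label{forms}
Let $B \in \K$.
\begin{itemize}
\item[\textbf{i)}] If $U \in \M \odot \N$ is unitary, the restriction $B^U(x,y)$ of $B(Ux,Uy)$ to $\A_0 \bten D$ defines an element of $\K$. So does the average $B^{(n)}$ of $B$ over each of the cells $[\frac{j-1}{n}, \frac jn]$.

\item[\textbf{ii)}] Let $B$ be normal, and let $z$ be a row of bandwidth $3$. If $z$ has entries in $\M \bten D$, then $\mu_t(V(z)) \le C t^{-1/q}$ in $\A_\infty \bten D$. If $z$ has entries in $\M \bten \B(H)$ and $a \in S_q(H)$, then $\mu_t(V(az)) \le C t^{-1/q} \|a\|_q$ in $\Q$.
\end{itemize}
\end{lemma}

\dem Both operations in i) are weak$^*$ continuous and order preserving, so it suffices to treat $B \in \K_0$. For $B^U$, replace each $u_k$ by the column $[(u_kU)^*]^*$. For $B^{(n)}$, replace $u_k$ on each cell by the column of its Fourier coefficients there.

In ii), approximation in $L_2$ lets us assume that the row is finite, and that the entries of $z$ in the first case are step functions. In the second case we may assume that $az$ lives on a finite-dimensional space of step functions. Then $|V(z)|^2$ and $|V(az)|^2$ are values of affine, order preserving, weak$^*$ continuous functions of $B$. For $B \in \K_0$ the estimates follow from Theorem B b), applied for each $\xi$ in the first case. Indeed, $zd^{1/q} = d^{1/q} \sigma_{i/q}(z)$, and the column $(u_k)$ is a contraction.

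Now let $\omega$ be a weak$^*$ limit from a convex set of positive densities in a finite algebra. Its singular part vanishes on projections $e$ of almost full trace. After compression by $e$, the convergence is weak convergence in $L_1$. By Mazur's lemma, the normal part of $\omega$ is thus a limit in measure from the same convex set. It also dominates every normal functional below $\omega$. Since singular numbers are monotone and lower semicontinuous in measure, the estimates pass to all normal $B \in \K$. \fin

\subsection{The equilibrium}

Fix a probability measure $\nu$ on $\R$ with finite second moment, whose Fourier transform is supported in $[-1,1]$. For a unitary $v \in \M \odot \N$, put
$$\Pi(v) = \int_\R \|\alpha_t(v) - v\|_2^2 \, d\nu(t), \qquad v^\flat = \int_\R \alpha_t(v) \, d\nu(t).$$
The $\alpha$-spectrum of $v^\flat$ lies in $[-1,1]$, and $0 \le \xi \le 1$. Hence
\begin{equation} \label{flat}
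v^\flat \ \mbox{has bandwidth} \ 2 \quad \mbox{and} \quad \|v - v^\flat\|_2^2 \le \Pi(v).
\end{equation}
A \emph{move} consists of $\N$, $v$ and a contraction $Z \in \A_0 \bten \N$. For a parameter $\lambda > 0$, its payoff against $B \in \K$ is
$$\LL(B;v,Z) = 2 \re \tau(Z) - \|Z\|_2^2 - B(v,v)(ZZ^*) - \lambda \Pi(v).$$
For normal $B$ we write $h = B(v,v)$ and $Z_0 = (1+h)^{-1}$. Then, for every bounded $Z$,
\begin{equation} \label{square}
\LL(B;v,Z) = \tau(Z_0) - \big\| (1+h)^{\frac12} (Z - Z_0) \big\|_2^2 - \lambda \Pi(v).
\end{equation}
The payoff is affine and continuous in $B$. Weighted direct sums of moves produce convex combinations of payoffs. So Fan's minimax theorem \cite{F} gives
$$\Gamma(\lambda) := \min_{B \in \K} \, \sup_{(v,Z)} \LL(B;v,Z) = \sup_{(v,Z)} \, \min_{B \in \K} \LL(B;v,Z).$$
The function $\Gamma$ is nonnegative and nonincreasing. We call a net of moves \emph{optimal} if $\min_B \LL(B;v,Z) \to \Gamma(\lambda)$ along it.

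\begin{lemma} \label{saddle}
For all large $\lambda$, there is a normal $B \in \K$ such that
\begin{equation} \label{upper}
\LL(B;v,Z) \le \Gamma(\lambda) \le 1-c
\end{equation}
for all $\N$, all unitaries $v \in \M \odot \N$ and all bounded $Z$. Along every optimal net,
\begin{itemize}
\item[\textbf{i)}] $\|(1+h)^{1/2}(Z-Z_0)\|_2 \to 0$.
\item[\textbf{ii)}] $\limsup \big( B'(v,v) - B(v,v) \big)(ZZ^*) \le 0$ for every $B' \in \K$.
\item[\textbf{iii)}] $\limsup \lambda \Pi(v) \le \varepsilon_\lambda$, where $\varepsilon_\lambda \to 0$ as $\lambda \to \infty$.
\end{itemize}
\end{lemma}

\dem Consider first the form $T(x)^*T(y)$. If $\lambda \Pi(v) \ge 1$, its payoff is at most $0$. Otherwise \eqref{flat} and Theorem B a), c) give $\mu_c(Tv) \ge c$ for large $\lambda$, so that $\tau(Z_0) \le 1-c$. Thus $\Gamma(\lambda) \le 1-c$.

Take any minimizer in $\K$. The singular part of its value at $(v,v)$ vanishes on projections $e$ of almost full trace. Replacing $Z$ by $eZ$, we see that its normal part $B$ is also a minimizer. By \eqref{square}, the bound \eqref{upper} extends from contractions to all bounded $Z$, and i) holds. Assertion ii) says that $\limsup (\LL(B;v,Z) - \LL(B';v,Z)) \le 0$, which is clear. Finally, play the net against a minimizer for the parameter $\lambda/2$. This gives iii) with $\varepsilon_\lambda = 2(\Gamma(\lambda/2) - \Gamma(\lambda))$. \fin

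\subsection{Free perturbations}

Let $\F \subset \M \bten \B(H)$ be the $*$-algebra of integral operators with norm continuous kernels $[0,1]^2 \to \M$. For $x \in \F$ we put
$$\|x\|_2^2 = \int_0^1 \varphi \big( (x^*x)(\xi,\xi) \big) \, d\xi, \qquad |x|_*^2 = \sup_\xi \|(x^*x)(\xi,\xi)\|.$$
Then $\|x\|_2 \le |x|_*$, and the kernel of $x^* z x'$ is bounded by $|x|_* \|z\| \, |x'|_*$. The \emph{cost} of a unitary $u \in 1 + \Mat_k(\F)$ is
$$\kappa(u) = \int_\R \sup_\xi \Big\| \sum_{i=1}^k \big( 1 - u^* \alpha_t(u) \big)_{ii} (\xi,\xi) \Big\| \, d\nu(t).$$
Fix a smooth even probability density $\phi$ which is positive exactly on $(-1,1)$. Let $\chi_l$ be the convolution with $l \phi(l \, \cdot)$ on $L_2(\R) \supset H$. Splitting $[0,1]$ into $l$ cells and rescaling shows that $\|\chi_l 1_{[0,1]}\|_1 \le Cl$. Since $\chi_l$ is a contraction,
\begin{equation} \label{chi}
\|\chi_l 1_{[0,1]}\|_q \le C l^{1/q}.
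\end{equation}
We say that $x$ is supported in $I$ if $x = 1_I x 1_I$. The next result is all that we shall retain from the game.

\begin{proposition} \label{mapsW}
There is $f \in C_c^\infty(0,1)$ with $0 \le f \le 1$ and the following property. For all large $n$, there are a linear map $W = W_n: \F \to L_2(\Q)$ and a contraction $\rho = \rho_n \in \Q$ such that, with the convention $W(1) = \rho$,
\begin{itemize}
\item[\textbf{W1)}] $\|W(x)\|_2 \le C (\|x\|_2 + n^{-1/4} |x|_*)$.

\item[\textbf{W2)}] Let $x_1, \ldots, x_J \in \M \bten \B(H)$ have bandwidth $1$ and support in $[\frac1n, 1-\frac1n]$. For any probability vector $(t_j)$, the row $y = (\sqrt{t_j} \, W(\chi_n x_j \chi_n))_j$ satisfies
$$\tail_{Rn}(y)^2 \le C (R^{1-2/q} + n^{-1/2}) \, n \quad \mbox{for all} \quad R>0.$$

\item[\textbf{W3)}] $\|W(\chi_n f \chi_n)\|_2^2 \ge cn$.

\item[\textbf{W4)}] Let $u \in 1 + \Mat_k(\F)$ be unitary and let $\delta^2 = \sqrt{n} \, \kappa(u)$. Then $W(u-1)$ is within $5\delta$ in $L_2$ of an operator of norm at most $4$. Moreover, for every $a \in \Mat_k(\Q)$ with $\|a\|_2 < \infty$,
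$$\big| \Tr \big( (W(u)^* W(u) - \rho^*\rho) a \big) \big| \le C \big( \delta \|a\|_2 + \delta^2 \|a\| \big).$$
\end{itemize}
\end{proposition}

\dem Take $\lambda = \sqrt{n}$ and let $B = V^*V$ be given by Lemma \ref{saddle}. Write also $B^{(n)} = V'^*V'$. Given a move, let $\zeta = V'(v)Z$ and let $\zeta = b^* |\zeta|$ be its polar decomposition. Thus $b$ is a contractive row over $\A_0 \bten \N$, and $\zeta b = |\zeta^*|$. Define
$$W_{v,Z}(x) = V(x[v]) \, [b^*Z^*]^*, \qquad \rho_{v,Z} = \E_D \big( V(v) Z b \big).$$
Explicitly, if $v = \sum_i m_i \ten n_i$ and $c_i = \E_D(n_i Z b)$, then
\begin{equation} \label{kernel}
W_{v,Z}(x)(\xi,\xi') = \sum_i V_\xi \big( x(\xi,\xi') m_i \big) \, c_i(\xi').
\end{equation}
The column $[b^*Z^*]^*$ is a contraction. By \eqref{flat}, we have
\begin{equation} \label{twoparts}
\|x[v^\flat]\|_2 \le C \|x\|_2 \quad \mbox{and} \quad \|x[v-v^\flat]\|_2 \le \Pi(v)^{\frac12} |x|_*.
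\end{equation}
Weighted direct sums of moves give convex combinations of the pairs $(W_{v,Z}, \rho_{v,Z})$. By weak compactness and Mazur's lemma, there is an optimal net along which $W_{v,Z}(x) \to W(x)$ in $L_2(\Q)$ for every $x$, and $\rho_{v,Z} \to \rho$ in $L_2(\A_\infty \bten D)$. We work along this net. By Lemma \ref{saddle} i),
\begin{equation} \label{bounded}
\|V(v)Z - V(v)Z_0\|_2 \to 0, \quad \mbox{where} \quad \|V(v)Z_0\| \le 1.
\end{equation}
So $\rho$ is a contraction in $\A_\infty \bten D \subset \Q$.

\vskip5pt

\noindent \textbf{Step 1.} Eventually $\Pi(v) \le n^{-1/2}$, so W1) follows from \eqref{twoparts}. For W2) we again split $v$ into $v^\flat$ and $v - v^\flat$. By Lemma \ref{forms} ii) and \eqref{chi}, the first part of the row has $\mu_t \le C (n/t)^{1/q}$. The second part has squared $L_2$ norm at most $C n \Pi(v)$, because $|\chi_n x_j \chi_n|_*^2 \le Cn$.

\vskip5pt

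\noindent \textbf{Step 2.} We prove W3). Embed $\N$ in a coefficient algebra which is a factor. Let $U$ run over its unitaries which commute with the $n$ cells. Then $\|\alpha_t(U) - U\| \le 2|t|/n$, and so $\Pi(Uv)^{1/2} \le \Pi(v)^{1/2} + C/n$. By \eqref{upper} and Lemma \ref{saddle} iii), for large $n$ we eventually have
$$\tau \big( (1 + B(Uv,Uv))^{-1} \big) \le \Gamma(\lambda) + \lambda \Pi(Uv) \le 1-c.$$
The commutant of these unitaries in the factor is spanned by the cells. Hence $B^{(n)}(v,v) = |V'(v)|^2$ lies in the $L_1$-closed convex hull of the $B(Uv,Uv)$. By convexity it obeys the same bound, which gives $\mu_c(V'(v)) \ge c$. Now $V'(v) = V'(v) Z_0 (1+h)$, where $\tau(h) \le C$ and $\|Z-Z_0\|_2 \to 0$. So $\mu_c(\zeta) \ge c$ for a smaller constant $c$.

Let $a = \E_D(1_{[c,\infty)}(|\zeta^*|))$. Then
$$\Tr (a) \ge c, \qquad c \, a \le \E_D(\zeta b), \qquad c^2 a \le V'([v]) V'([v])^*.$$
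By \eqref{flat} and Lemma \ref{forms}, the last inequality gives, for every interval $I$,
$$\int_R^\infty \mu_t(a) \, dt \le C \big( R^{1-2/q} + \Pi(v) \big), \qquad \Tr \big( a (1-1_I) \big) \le C \big( 1 - |I| + \Pi(v) \big).$$
It follows that $\|1_I a\|_2 \ge c$ for some compact interval $I \subset (0,1)$ which is independent of $n$. Choose $f$ equal to $1$ near $I$. For large $n$, the kernel of $\chi_n f \chi_n$ is at least $cn$ when $\xi' \in I$ and $|\xi - \xi'| \le 1/n$. So \eqref{kernel} and the definition of $B^{(n)}$ yield
$$\|W_{v,Z}(\chi_n f \chi_n)\|_2^2 \ge cn \Big\| 1_I \sum_i V'(m_i) c_i \Big\|_2^2 = cn \, \|1_I \E_D(\zeta b)\|_2^2 \ge cn.$$

\vskip5pt

\noindent \textbf{Step 3.} Let $u = 1+x$ be as in W4), and put
$$G = W(u)^*W(u) - \rho^*\rho = \rho^* W(x) + W(x)^* \rho + W(x)^*W(x).$$
We claim that
\begin{equation} \label{test}
-2 \re \Tr(Ga) \le 2 \delta^2 + 3 \|a\|_2^2 + 2 \|W(x) a\|_2^2.
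\end{equation}
This implies W4). Indeed, let $P = 1_{(4,\infty)}(|W(x)|)$ and $m = \|W(x)P\|_2$. Then $\|P\|_2 \le m/4$ and $\Tr(GP) \ge m^2/2$. Taking $a = -P/6$ gives $m \le 5\delta$. Therefore $\|W(x)a\|_2 \le 4\|a\|_2 + 5\delta \|a\|$ for every $a$. The second assertion follows by applying \eqref{test} to scalar multiples of $a$.

In proving \eqref{test}, we may assume that $x$ and $a$ live on the span of finitely many orthonormal continuous functions $f_1, \ldots, f_N \in H$, and that $a$ has support of finite trace. For $a$ we compress. For $u$ we approximate the kernel of $x$ uniformly and take the unitary part, which is given by a power series. Both $\kappa$ and $W$ are continuous under uniform convergence of kernels.

Let $s$ be a projection of trace $\varepsilon$ which is free from $\N$. We use the coefficient algebra $\N' = (\N * \C^2) \ten \Mat_k$, where $s$ generates $\C^2$. Let $X$ be the row $(f_1 s, \ldots, f_N s)$. Regarding $x$ and $a$ as $N \times N$ matrices, set
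$$j(x) = X x X^*, \qquad j(a) = X a X^*.$$
We have $\|sgs - \tau(g)s\| \le C \sqrt{\varepsilon} \, \|g\|$ for $g \in D$. For projections $g$ this is read off from the law of two free projections \cite{VDN}, and the general case follows by convexity. So $X^*X = s \ten 1_N + O(\sqrt{\varepsilon})$. For small $\varepsilon$, let $X_0 = X (X^*X)^{-1/2}$, the inverse being taken in the corner of $s \ten 1_N$. Then
$$U = 1 + X_0 x X_0^* = 1 + X \big( x \ten s + O(\sqrt{\varepsilon}) \big) X^*$$
is a unitary in $\M \odot \N'$. The implicit constants here and below may depend on $u$ and $a$, but not on the move.

Since $\E_\N(s) = \varepsilon$, the expectation $\E_\N$ has completely bounded norm $\varepsilon$ on $s \N' s$. We apply this together with the above estimate for $g = \bar{f}_i e^{it\xi} f_{i'}$. Uniformly in $t$, we obtain
$$\E_\N \big( 1 - U^* \alpha_t(U) \big) = \frac{\varepsilon}{k} \sum_i \big( 1 - u^* \alpha_t(u) \big)_{ii}(\xi,\xi) + o(\varepsilon).$$
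As $\|\alpha_t(Uv) - Uv\|_2^2 = 2 - 2 \re \langle v, U^* \alpha_t(U) \alpha_t(v) \rangle$, we conclude that
\begin{equation} \label{cost}
\Pi(Uv) - \Pi(v) \le \frac{2\varepsilon}{k} \kappa(u) + o(\varepsilon).
\end{equation}
The same bound for $\E_\N$ gives
\begin{equation} \label{replace}
\big\| V(Uv) - V(v) - V(j(x)v) \big\|_2 = o(\sqrt{\varepsilon}).
\end{equation}

\vskip5pt

\noindent \textbf{Step 4.} Let $Y = Z b \, j(a) b^*$ and $h' = B(Uv,Uv)$. We expand
\begin{align*}
\LL(B;Uv,Z+Y) - \LL(B;v,Z) & = 2 \re \tau \big( Y^* (1+h)(Z_0 - Z) \big) - \tau \big( Z^* (h'-h) Z \big) \\
& \quad - 2 \re \tau \big( Z^* (h'-h) Y \big) - \|Y\|_2^2 \\
& \quad - \|V(Uv)Y\|_2^2 - \lambda \big( \Pi(Uv) - \Pi(v) \big).
\end{align*}
Fix $\varepsilon$ and go along the net. The left side has upper limit at most $0$ by \eqref{upper}. The first term on the right tends to $0$ by Lemma \ref{saddle} i). By freeness, $\E_\N$ maps the algebra generated by $D$, $s$ and $\Mat_k$ onto $D$. Hence $\E_\N(h') = B^U(v,v)$, and $\limsup \tau(Z^*(h'-h)Z) \le 0$ by Lemma \ref{saddle} ii). Up to terms which vanish along the net, \eqref{cost} now gives
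\begin{equation} \label{finite}
-2 \re \tau \big( Z^*(h'-h)Y \big) \le \frac{2\varepsilon}{k} \delta^2 + \|Y\|_2^2 + \|V(Uv)Y\|_2^2 + o(\varepsilon).
\end{equation}
The support of $Y$ has trace $O(\varepsilon)$, and $\|V(j(x)v)\|_2 = O(\sqrt{\varepsilon})$. So by \eqref{bounded} and \eqref{replace}, replacing $V(Uv)$ by $V(v) + V(j(x)v)$ changes both sides by $o(\varepsilon)$ in the limit. Also, $\|Y\|_2$ and $\limsup \|V(v)Y\|_2$ are at most $\|j(a)\|_2$.

It remains to compute first order terms. For $y_1, \ldots, y_m \in \N$, freeness shows that $\tau(y_1 s \cdots y_m s)$ is a polynomial in $\varepsilon$ of degree at most $m$, equal to $\varepsilon \, \tau(y_1) \cdots \tau(y_m)$ modulo $\varepsilon^2$. Applying this with operator coefficients and comparing with \eqref{kernel}, we get
\begin{align*}
\|j(a)\|_2^2 & = \tfrac{\varepsilon}{k} \|a\|_2^2 + O(\varepsilon^2), \\
\|V(j(x)v) Z b \, j(a)\|_2^2 & = \tfrac{\varepsilon}{k} \|W_{v,Z}(x) a\|_2^2 + O(\varepsilon^2), \\
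\langle V(v)Z, V(j(x)v)Y \rangle & = \tfrac{\varepsilon}{k} \Tr \big( \rho_{v,Z}^* W_{v,Z}(x) a \big) + O(\varepsilon^2), \\
\langle V(j(x)v)Z, V(v)Y \rangle & = \tfrac{\varepsilon}{k} \Tr \big( W_{v,Z}(x)^* \rho_{v,Z} \, a \big) + O(\varepsilon^2), \\
\langle V(j(x)v)Z, V(j(x)v)Y \rangle & = \tfrac{\varepsilon}{k} \Tr \big( W_{v,Z}(x)^* W_{v,Z}(x) a \big) + O(\varepsilon^2).
\end{align*}
The errors are uniform in the move. Indeed, each left side is a polynomial in $\varepsilon$ of degree at most $4$ which is bounded on $[0,1]$ uniformly in the move, so its coefficients are uniformly bounded. We insert these expansions in \eqref{finite}, pass to the limit along the net, divide by $\varepsilon/k$ and let $\varepsilon \to 0$. This proves \eqref{test}. \fin

\section{The QWEP and hyperfiniteness} \label{S4}

\subsection{Localization in the core}

We keep the setting of Section \ref{S3}. Let $\M_0$ be the fixed point algebra of $\alpha$ in $\M \bten \B(H)$. By the commutation theorem for crossed products and the Fourier transform, $\M_0$ is the corner of $\widetilde{\M}$ cut by the spectral projection of $\log d$ for an interval of length one. In particular, it is finite. Its contractions have bandwidth $1$.

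For $x \in \M_0$, the operator $(\varphi \ten id)(x)$ commutes with $e^{it\xi}$, so it belongs to $D$. Its integral $\omega(x)$ defines a normal faithful state on $\M_0$. For $g \in D$ with $|g| \le 1$, we have
\begin{equation} \label{omega}
\|x g \chi_l\|_2^2 \le C \, l \, \omega(x^*x).
\end{equation}

Let $\M_{00}$ be the $*$-algebra of those $x \in \M_0$ which have compact support in $(0,1)$ and whose conjugates by the translations of $L_2(\R)$ form a norm Lipschitz function of the translation. It contains $f$. Given $x \in \M_0$, we may compress it to a compact subinterval and then average its small translates against a smooth density. This gives complete contractions $\M_0 \to \M_{00}$ which converge $*$-strongly to the identity at each point.

\vskip5pt

An \emph{$l$-cutoff} is a convolution with a function of modulus $O(l)$ supported in $[-1/l,1/l]$. Its commutator with a fixed $x \in \M_{00}$ has norm $O(1/l)$. Put $\eta = (1+|t|)/l$. Then $\alpha_t(\chi_l) - \chi_l$ is $\eta$ times an $l$-cutoff.

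A family $y$ in $\F$, indexed by large $l$ and possibly by $t$, has \emph{order} $m$ if it is a sum of boundedly many terms $\gamma z \gamma'$ of the following kind. The factors $\gamma, \gamma'$ are $l$-cutoffs, $z$ is supported in a fixed compact subinterval of $(0,1)$, and $\|z\| = O(\eta^m)$. In that case
\begin{equation} \label{order}
\|y\| = O(\eta^m), \qquad |y|_* + |y^*|_* = O(\sqrt{l} \, \eta^m), \qquad \sup_{\xi,\xi'} \|y(\xi,\xi')\| = O(l \eta^m).
\end{equation}
Orders add in products, even if a bounded family is inserted between the factors. Let $\mathcal{S}$ be the $*$-algebra of sequences $y = (y_l)$ of order $0$ such that $\alpha_t(y_l) - y_l$ has order $1$. It contains $(\chi_l x \chi_l)$ and $(\chi_l^2 x \chi_l^2)$ for $x \in \M_{00}$. We pass from self-adjoint elements to unitaries by means of
$$\psi(y) = \sqrt{1-y^2} + iy, \qquad y = \frac{\psi(y) - \psi(-y)}{2i}.$$

\begin{lemma} \label{costs}
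The following hold for every $k$.
\begin{itemize}
\item[\textbf{i)}] If $y = y^* \in \Mat_k(\mathcal{S})$ and $\|y_l\| \le \frac12$, then $\psi(y) \in 1 + \Mat_k(\mathcal{S})$.
\item[\textbf{ii)}] If $g, g' \in 1 + \Mat_k(\mathcal{S})$ are unitary, then $\kappa(g_l g'_n) = O(1)$ uniformly for $l \ge n$.
\item[\textbf{iii)}] If $x = x^* \in \Mat_k(\M_{00})$, $\|x\| \le \frac12$ and $g_l = \psi(\chi_l x \chi_l)$, then $\kappa(g_l \oplus g_l^*) = O(1/l)$.
\end{itemize}
\end{lemma}

\dem We have $\psi(y) = 1 + iy + y \psi_1(y) y$, where $\psi_1$ is analytic in the unit disc. As $\psi_1$ is Lipschitz on operators of norm at most $\frac12$, this gives i). For ii), put $X = 1 - g_l^* \alpha_t(g_l)$, which has order $1$. Then
$$1 - (g_lg_n')^* \alpha_t(g_lg_n') = \big( 1 - g_n'^* \alpha_t(g_n') \big) + g_n'^* X \alpha_t(g_n').$$
By \eqref{order}, the kernel of the first term is $O(1+|t|)$. Writing $g_n' = 1 + (g_n'-1)$, we see that the kernel of the second is $O((l + \sqrt{nl} + n) \eta) = O(1+|t|)$.

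For iii), we drop the index $l$ and let a prime denote the action of $\alpha_t$. The two blocks contribute
$$2 - g^*g' - gg'^* = |g-g'|^2 + [g'^*,g].$$
By \eqref{order}, it suffices to show that this has order $2$. That is clear for the first term. Let $y = \chi x \chi$, $\Delta = \chi' - \chi$ and $z = x \chi \chi' x$. Then
$$[y',y] = \Delta z \chi - \chi z \Delta \quad \mbox{and} \quad z = \chi x^2 \chi + O(\eta).$$
So, up to terms of order $2$, the commutator $[y',y]$ equals
$$\chi \big( \Delta [x^2,\chi] - \chi [x^2,\Delta] \big) \chi.$$
The middle factor is $O(\eta/l)$, so $[y',y]$ has order $2$. Now $[y'^a, y^b]$ is a sum of $ab$ words with one factor $[y',y]$ and $a+b-2$ factors $y$ or $y'$. Expand $\psi$ in its power series and group these words by their first and last factors. Since $\|y\|, \|y'\| \le \frac12$, the series converge absolutely, and $[g'^*,g]$ has order $2$. \fin

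In the next lemma $W = W_n$ and $\rho = \rho_n$. We write $A \approx A'$ if $\Tr((A-A')a) = o(n)$ as $n \to \infty$, whenever $\|a\| = O(1)$ and $\|a\|_2^2 = O(n)$.

\begin{lemma} \label{relations}
Let $x, x' \in \M_{00}$.
\begin{itemize}
\item[\textbf{i)}] If $y \in \mathcal{S}$ and $\|y_l\| \le 1$, then $W(y_n)$ is within $O(n^{1/4})$ in $L_2$ of an operator of norm at most $C$.
\item[\textbf{ii)}] Let $X \in \Mat_k(\M_{00})$ and fix $n$. As $l \to \infty$, the $L_2$ distance from $W(\chi_l X \chi_l)$ to the operators of norm at most $C\|X\|$ tends to $0$.
\item[\textbf{iii)}] $W(\chi_n x \chi_n)^* W(\chi_n x' \chi_n) \approx \rho^* W(\chi_n^2 x^* x' \chi_n^2)$.
\item[\textbf{iv)}] $W(\chi_l x \chi_l)^* W(\chi_n^2 x' \chi_n^2) \approx \rho^* W(\chi_n^2 x^* x' \chi_n^2)$, uniformly for $l \ge n^2$.
\end{itemize}
\end{lemma}

\dem By linearity we may assume that $y$, $X$ and $x$ are self-adjoint of norm at most $\frac12$. Then i) and ii) follow from Lemma \ref{costs} and the first part of W4).

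Let $g,g' \in 1 + \mathcal{S}$ be unitary and let $l \ge n$. Consider
$$\mathsf{H} = \frac{1}{\sqrt2} \begin{pmatrix} 1 & 1 \\ -1 & 1 \end{pmatrix}, \qquad u = \begin{pmatrix} g_l & 0 \\ 0 & 1 \end{pmatrix} \mathsf{H} \begin{pmatrix} 1 & 0 \\ 0 & g'_n \end{pmatrix} \mathsf{H}^*.$$
By Lemma \ref{costs} ii) and W4), we have $W(u)^*W(u) \approx \rho^*\rho$. After conjugation by $\mathsf{H}$, the $(1,2)$ entry of this relation reads $W(g_l)^* W(g_l g'_n) \approx \rho^* W(g'_n)$. We subtract the case $g'=1$. Since the elements $g'-1$ span $\mathcal{S}$, we obtain
\begin{equation} \label{invariance}
W(g_l)^* W(g_l y_n) \approx \rho^* W(y_n) \quad \mbox{for all} \quad y \in \mathcal{S}.
\end{equation}

From now on $g_l = \psi(\pm \chi_l x \chi_l)$. Take $l=n$ and $y_n = g_n^* \chi_n x' \chi_n$ in \eqref{invariance}, and subtract the relations for the two signs. This gives iii) with $\chi_n x \chi_n^2 x' \chi_n$ in place of $\chi_n^2 x x' \chi_n^2$. The difference of these two elements has order $1$, so it is negligible by W1).

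Now let $l \ge n^2$. Then $\|\chi_l \chi_n - \chi_n\| = O(1/n)$, and so $\|\chi_l x \chi_l \chi_n^2 - \chi_n^2 x\| = O(1/n)$. The power series of $\psi$ gives $\|g_l \chi_n^2 - \chi_n^2 \psi(\pm x)\| = O(1/n)$. For $y_n = \chi_n^2 \psi(\mp x) x' \chi_n^2$, it follows that
$$|g_l y_n - \chi_n^2 x' \chi_n^2|_* = O(n^{-1/2}).$$
By W4), we have $\|W(g_l) a^*\|_2 = O(\sqrt{n})$ for the test operators $a$. So W1) and \eqref{invariance} give $W(g_l)^* W(\chi_n^2 x' \chi_n^2) \approx \rho^* W(y_n)$. Subtracting the relations for the two signs proves iv). \fin

\subsection{Proof of Theorem C}

We treat the two properties separately. The first only needs the relation at a single scale. Its proof ends with the convexity argument familiar from Popa's intertwining theorem \cite{Po}.

\begin{lemma} \label{qwep}
If $\A$ is $\mathrm{QWEP}$, then $\M_0$ has a nonzero $\mathrm{QWEP}$ direct summand.
\end{lemma}

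\dem Fix a free ultrafilter $\mathcal{U}$. Consider the bounded sequences $(a_n)$ in $\Q$ whose supports have trace $O(n)$, with the trace $\lim_\mathcal{U} \frac1n \Tr(a_n)$. In the GNS representation they generate a semifinite algebra $\Q_\mathcal{U}$. It is the closure of a directed union of tracial ultraproducts of corners of $\Q$, so it is QWEP.

By W2), the sequence $W_n(\chi_n x \chi_n)$ defines an element $\Theta(x) \in L_2(\Q_\mathcal{U})$ for $x \in \M_{00}$. By W1) and \eqref{omega}, we have $\|\Theta(x)\|_2^2 \le C \omega(x^*x)$. So $\Theta$ extends to $\M_0$. Lemma \ref{relations} iii) and continuity give
$$\Theta(ax)^* \Theta(x') = \Theta(x)^* \Theta(a^*x') \quad \mbox{for} \quad a,x,x' \in \M_0.$$
Therefore $\pi(a) \Theta(x) = \Theta(ax)$ defines a normal $*$-representation on the closed right module generated by the range of $\Theta$. In other words, $\pi$ maps $\M_0$ into a corner of $\Q_\mathcal{U}$.

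By W3), there is a nonzero bounded $z$ with $0 \le z \le \Theta(f) \Theta(f)^*$. Let $\mathcal{C}$ be the convex hull of the elements $\pi(u) z \pi(u)^*$, for unitary $u \in \M_0$. Each of these is dominated by $\Theta(uf) \Theta(uf)^*$. So W2), extended by continuity, shows that Lemma \ref{convex} applies to $\mathcal{C}$. The element of least norm in the closure of $\mathcal{C}$ thus has the same trace as $z$, and it commutes with $\pi(\M_0)$. Cutting $\pi$ by one of its spectral projections, we obtain a nonzero normal $*$-homomorphism from $\M_0$ into a QWEP algebra with a finite trace. \fin

\begin{lemma} \label{hyper}
If $\A$ is hyperfinite, then $\M_0$ has a nonzero hyperfinite direct summand.
\end{lemma}

\dem We use two results of Haagerup \cite[Section 2]{H}, in which the tensor norms are minimal. The first extends a theorem of Connes \cite{C}. It says that a finite algebra which is not injective has a nonzero central projection $z$ and unitaries $u_1, \ldots, u_J$ with $\|\sum_j zu_j \ten \overline{zu_j}\| < J$. The second is the inequality
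\begin{equation} \label{CS}
\Big\| \sum_j x_j \ten \bar{a}_j \Big\|^2 \le \Big\| \sum_j x_j \ten \bar{x}_j \Big\| \, \Big\| \sum_j a_j \ten \bar{a}_j \Big\|.
\end{equation}

Suppose that $\M_0$ has no hyperfinite summand, and let $\varepsilon>0$. Finitely many disjoint projections $z$ as above exhaust almost all of $\omega$. On each of them, words of a large fixed length in the $u_j$ make the normalized norm as small as we like. We add these families with independent random signs, and then map the result into $\M_{00}$ by a complete contraction close to the identity. This produces contractions $x_1, \ldots, x_J \in \M_{00}$ with
\begin{equation} \label{gap}
\Big\| \sum_j x_j \ten \bar{x}_j \Big\| \le \varepsilon^2 J \quad \mbox{and} \quad \omega \big( (1 - x_j^*x_j)^2 \big) \le \varepsilon^2.
\end{equation}
The constants $c_0, C, R_1, R_2$ below do not depend on $\varepsilon$, $J$ or $n$.

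By W2) and W3), for large $n$ there is a projection $Q \in \Q$ of trace at most $R_1 n$ with $\|W(\chi_n f \chi_n) Q\|_2^2 \ge c_0 n$. Lemma \ref{relations} iii) gives
$$\re \Tr \big( \rho^* W(\chi_n^2 f^2 \chi_n^2) Q \big) \ge c_0 n - o(n).$$
By W1), \eqref{omega} and \eqref{gap}, replacing $f^2$ by $x_j^*x_j f^2$ changes the left side by at most $C \varepsilon n + o(n)$. Put $Y_j = W(\chi_n^2 x_j f^2 \chi_n^2)$ and $W_{j,l} = W(\chi_l x_j \chi_l)$. By Lemma \ref{relations} iv),
$$\re \Tr (W_{j,l}^* Y_j Q) \ge (c_0 - C\varepsilon) n - o(n) \quad \mbox{for} \quad l \ge n^2.$$
Lemma \ref{relations} ii) gives $\limsup_l \|W_{j,l} Q\|_2 \le C \sqrt{n}$. By W2), there is a projection $P$ of trace at most $R_2 n$ with
$$\frac1J \sum_j \|(1-P) Y_j\|_2^2 \le C R_2^{1-2/q} n + o(n).$$
By Lemma \ref{relations} i), each $Y_j$ is within $O(n^{1/4})$ in $L_2$ of some $Y_j'$ with $\|Y_j'\| \le C$. Choose $R_2$ large, then $\varepsilon$ small, and finally fix a large $n$. The operators $a_j = P Y_j' Q$ then satisfy
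\begin{equation} \label{correlation}
\|a_j\| \le C \quad \mbox{and} \quad \liminf_{l \to \infty} \frac1J \sum_j \re \Tr(W_{j,l} \, a_j^*) > \frac{c_0 n}{2}.
\end{equation}

Let $e = P \vee Q$. The finite algebra $e \Q e$ is hyperfinite, and $\|W_{j,l} e\|_2$ is bounded in $l$ by Lemma \ref{relations} ii). So we may replace the $a_j$ by their expectations onto a suitable finite-dimensional unital subalgebra $\mathcal{D} \subset e \Q e$ and keep \eqref{correlation}. The functional
$$\Lambda(z \ten \bar{a}) = \Tr(z a^*) = \langle e, z e a^* \rangle \quad \mbox{on} \quad \Q \ten \overline{\mathcal{D}}$$
is a vector functional of a $*$-representation on $L_2(\Q)e$. So it has norm $\Tr(e)$. It is also continuous for the $L_2$ norm. Embed $\overline{\mathcal{D}}$ in some $\Mat_k$, and extend $\Lambda$ by the conditional expectation.

Let $X = \frac1J \sum_j x_j \ten \bar{a}_j \in \Mat_k(\M_{00})$. By \eqref{CS} and \eqref{gap}, we have $\|X\| \le C \varepsilon$. The algebra $\mathcal{D}$ is now fixed, so Lemma \ref{relations} ii) gives
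$$\frac{c_0 n}{2} \le \limsup_{l \to \infty} \big| \Lambda \big( W(\chi_l X \chi_l) \big) \big| \le C \varepsilon (R_1 + R_2) n.$$
This is false for small $\varepsilon$. \fin

\demof{Theorem C} Every von Neumann algebra is the closure of a directed union of subalgebras with separable predual, each of which sits with expectation in a corner. Their $L_q$ spaces embed completely isometrically into $L_q(\M)$. So we may assume that $\M \neq 0$ has separable predual.

Fix one of the two properties. Let $z$ be the largest central projection of $\widetilde{\M}$ for which $z \widetilde{\M}$ has it. Since $\M_0$ is a corner of $\widetilde{\M}$, Lemma \ref{qwep} or Lemma \ref{hyper} shows that $z \neq 0$. By maximality, $z$ is fixed by the dual action. So it is central in $\M$, and $z\M$ has the property. If $z \neq 1$, the same argument applied to $(1-z)\M$ contradicts maximality. \fin

The main theorem follows. The sufficiency in i) and ii) is the theorem of Junge and Parcet \cite{JP1,JP2}, and the necessity is Theorem C. If $\M$ is infinite-dimensional, then $L_q(\M)$ contains $\ell_q$ completely isometrically, so iii) follows from Theorem A.

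\begin{corollary}
Let $1 \le p < q < 2$, let $\A$ be hyperfinite and let $\M$ be infinite-dimensional with separable predual. Then $L_q(\M) \cbe L_p(\A)$ if and only if $\M$ is hyperfinite and the flow of weights of $\A$ has an invariant normal state.
\end{corollary}

\begin{remark}
\emph{When $\M$ is not hyperfinite, our conditions on $\A$ are only shown to be necessary. We do not describe all the possible targets in that case.}
\end{remark}

\end{document}
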